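\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ehc}{\textsc{Edge Hamiltonian Cycle}}
\newcommand{\ecycle}{edge-Hamiltonian cycle}
\newcommand{\dgraph}{dominating Eulerian subgraph}

\begin{document}

\title{Edge Hamiltonicity and Clique-width via Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lampis, Makino, Mitsou and Uno proved that \ehc\ can be decided in time
$k^{O(k^2)}n^{O(1)}$ when a clique-width expression with $k$ labels is given.
We present a short proof of their theorem, with the better bound
$k^{O(k)}n^{O(1)}$. It uses one reduction rule, a special case of Catlin's
reduction: contract any set of at most eight vertices that is spanned by two
edge-disjoint trees. The rule preserves the answer, and once it no longer
applies the treewidth is at most $12k$. The clique-width expression is never
modified. Combined with known algorithms, the same idea gives time
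$2^{O(k)}n^{O(1)}$, even when $k$ is only the sim-width and no decomposition
is supplied.
\end{abstract}

\section{Introduction}

In the \ehc\ problem we must decide whether the edges of a graph can be
arranged in a cyclic order in which each edge meets the next. Equivalently, we
ask whether the line graph is Hamiltonian. The problem is NP-complete
\cite{B81}. Its parameterized study was begun by Lampis, Makino, Mitsou and Uno
\cite{LMMU}, whose main theorem is an algorithm running in time
$k^{O(k^2)}n^{O(1)}$ on graphs given by a clique-width expression with $k$
labels. This is remarkable, since \textsc{Hamiltonian Cycle} is W[1]-hard for
the same parameter \cite{FGLS10}. Faster algorithms have since been found for
treewidth \cite{MPS19,PRS19}, but for clique-width we know of no proof other
than the original one.

That proof replaces large complete bipartite subgraphs by sparser gadgets, and
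a case analysis shows that solutions can be repaired and reconnected after each
replacement. Because a replacement might increase the clique-width, it has to
be carried out inside the expression. This takes two rewriting passes, one for
large joins and one for bicliques that are built up gradually. A theorem of
Gurski and Wanke \cite{GW00} then bounds the treewidth by $O(k^2)$, an
approximation algorithm finds a tree decomposition, and a routine dynamic
program finishes the job.

\medskip\noindent\textbf{Overview of results}
We contract the dense parts of the graph instead of replacing them. If a vertex
set is spanned by two edge-disjoint trees, then contracting it is safe for a
simple reason: one tree takes care of connectivity and the other of parity.
Moreover, we never need to know the clique-width of the contracted graph. Each
cut of the \emph{original} expression consists of at most $k$ bicliques, and
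after the contractions each of them has a side with at most three vertices.
These small separators yield a tree decomposition of width $12k$.

This gives time $k^{O(k)}n^{O(1)}$ (Theorem~\ref{thm:main}). The gadget and its
case analysis, both rewriting passes, the Gurski--Wanke theorem and the
treewidth approximation are no longer needed. Apart from textbook facts, the
proof quotes only the Harary--Nash-Williams characterization, which is also the
starting point of \cite{LMMU}. Section~\ref{sec:sim}, which the main proof does
not use, extends the result to sim-width. We do not revisit the kernel and the
hypergraph algorithm of \cite{LMMU}.

The tools are classical. The two-tree argument is due to Jaeger \cite{J79}, and
Lemma~\ref{lem:contract} is a special case of Catlin's reduction method
\cite{C88}. The fact that a label class forms a biclique with its outside
neighbors underlies both \cite{GW00} and \cite{LMMU}, and the plan of reducing
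to treewidth comes from \cite{LMMU}. Lemma~\ref{lem:decomp} is the separator
recursion of Robertson and Seymour \cite{RS95}. What we add is the observation
that Catlin's contractions alone bring the treewidth down to $O(k)$. In a
related direction, Distel \cite{D25} showed that graphs of clique-width $k$
have quotients of treewidth at most $k-1$. His quotients are designed to
preserve distances approximately, not to preserve Eulerian subgraphs.

\section{Preliminaries}

The input $G$ is a simple graph on $n$ vertices. We assume that it has at least
three edges, as smaller instances can be checked directly. Graphs derived from
$G$ may have parallel edges and loops, and a loop adds two to the degree of its
vertex. To \emph{contract} a vertex set $X$ of a multigraph $H$ is to identify
its vertices while \emph{keeping all edges}, so that edges inside $X$ become
loops. The result is denoted by $H/X$.

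A \emph{\dgraph} of a multigraph is a connected subgraph, possibly a single
vertex, in which all degrees are even and whose vertex set is a vertex cover of
the whole multigraph. In particular, it contains every vertex that carries a
loop.

\begin{theorem}[\cite{HN65}]\label{thm:hn}
For a simple graph with at least three edges, having an \ecycle\ is equivalent
to having a \dgraph.
\end{theorem}

A \emph{clique-width expression} with $k$ labels builds $G$ from single
vertices labeled from $\{1,\dots,k\}$. Its operations are disjoint union,
changing all labels $i$ to $j$, and adding all missing edges between the
vertices labeled $i$ and those labeled $j\ne i$ (a \emph{join}). We view the
expression as a rooted tree, of size polynomial in $n$, whose leaves are the
vertices of $G$ and whose nodes have at most two children. For a node $x$ of
any such tree, $V_x$ is the set of leaves in the subtree of $x$. An edge
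\emph{leaves} $V_x$ if it has exactly one endpoint in $V_x$. For tree
decompositions we follow \cite[Chapter~7]{CFK15}.

\section{Clique-width}\label{sec:cw}

We first describe the sets that may be contracted, and then show that
contracting them leaves a multigraph of small treewidth.

\begin{definition}
A set $X$ of at least two vertices of a multigraph $H$ is \emph{doubly spanned}
if $H[X]$ has two edge-disjoint spanning trees.
\end{definition}

\begin{lemma}\label{lem:contract}
If $X$ is doubly spanned in $H$, then $H$ has a \dgraph\ if and only if $H/X$
has one.
\end{lemma}

\begin{proof}
Identifying vertices preserves connectivity, even degrees and the property of
being a vertex cover. Hence a solution for $H$ maps to a solution for $H/X$.

Conversely, let $D$ be a solution for $H/X$, and let $T_1,T_2$ be edge-disjoint
spanning trees of $H[X]$. The contracted vertex $z$ carries a loop, so it lies
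in $D$. Let $D_1$ be the subgraph of $H$ on $(V(D)\setminus\{z\})\cup X$ formed
by $T_1$ and the edges of $D$ that are not inside $X$. Then $D_1$ is connected,
its vertex set is a vertex cover of $H$, and all its odd-degree vertices lie in
$X$. Their number is even, so we can pair them up. Let $J$ be the symmetric
difference of the edge sets of the paths in $T_2$ that join the pairs. The set
$J$ is disjoint from $E(D_1)$ and has odd degree exactly at the paired
vertices. Adding it to $D_1$ gives a solution for $H$. \qed
\end{proof}

\noindent\textbf{Reduction rule.} Starting from $G$, contract a doubly spanned
set of at most eight vertices for as long as one exists.

\medskip
There are fewer than $n$ rounds, and each takes polynomial time by exhaustive
search. Let $H$ be the final multigraph. Every vertex of $H$ stands for a set
of vertices of $G$, which we call a \emph{cluster}, and we do not distinguish
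between the two. Clusters induce connected subgraphs of $G$, because only
connected sets are contracted.

A set $S$ of clusters \emph{guards} a node $x$ if every edge of $G$ that leaves
$V_x$ has an endpoint in a cluster of $S$. The next lemma is the only place
where the labels are used.

\begin{lemma}\label{lem:guard}
Every node $x$ of the expression is guarded by a set of at most $3k$ clusters,
which can be found in polynomial time.
\end{lemma}

\begin{proof}
Fix a label. Let $A$ be the set of vertices of $V_x$ that have this label at
$x$, and let $B$ be the set of their neighbors in $G$ outside $V_x$. Edges
leaving $V_x$ are created by joins above $x$, and these treat all vertices of
$A$ alike. Hence $G$ contains all edges between $A$ and $B$.

We claim that $A$ or $B$ meets at most three clusters. Otherwise choose
$a_0,\dots,a_3\in A$ in four different clusters, and four different vertices
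$b_0,\dots,b_3\in B$. The edges $a_ib_j$ split into two cycles through all
eight vertices: those with $j-i\equiv 0,1$ and those with
$j-i\equiv 2,3 \pmod 4$. Let $X$ be the set of clusters containing these
vertices, so that $4\le |X|\le 8$. The two cycles become edge-disjoint
connected spanning subgraphs of $H[X]$. Thus the rule still applies to $X$, a
contradiction.

For each label, take the at most three clusters that meet the side given by the
claim. Together they guard $x$. \qed
\end{proof}

Guards are separators of $H$, and the usual recursion turns them into a tree
decomposition. We use only that clusters are connected and that nodes have at
most two children.

\begin{lemma}\label{lem:decomp}
Let $s\ge 1$, and suppose that every node $x$ is guarded by a given set $S_x$
of at most $s$ clusters. Then a tree decomposition of $H$ of width at most $4s$
can be found in polynomial time.
\end{lemma}

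\begin{proof}
A cluster not in $S_x$ is connected and meets no edge leaving $V_x$. It is
therefore either contained in $V_x$ or disjoint from it. Let $L_x$ and $R_x$ be
the sets of clusters of these two kinds. Then $L_x,S_x,R_x$ partition $V(H)$,
and no edge joins $L_x$ to $R_x$.

For every set $W$ of $3s+1$ clusters there is a node $x$ with
\begin{equation}\label{eq:bal}
|W\cap L_x|\le 2s \qquad\text{and}\qquad |W\cap R_x|\le 2s .
\end{equation}
To find it, mark one vertex of $G$ in each cluster of $W$, and take a lowest
node $x$ such that $V_x$ contains more than $s$ marks. There are then at most
$2s$ marks inside $V_x$ and at most $2s$ outside.

Given $Z\subseteq U\subseteq V(H)$ with $|Z|\le 3s$, we now build a tree
decomposition of $H[U]$ of width at most $4s$ whose root bag contains $Z$. The
first call is $(U,Z)=(V(H),\emptyset)$. If $|U|\le 3s$, one bag suffices.
Otherwise extend $Z$ to a set $W\subseteq U$ of size $3s+1$, choose $x$ as in
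\eqref{eq:bal}, and take $Q=W\cup(S_x\cap U)$ as the root bag. It has at most
$4s+1$ elements. Below it, attach the decompositions returned by the calls
\[
(U\setminus R_x,\;Q\setminus R_x)\qquad\text{and}\qquad
(U\setminus L_x,\;Q\setminus L_x).
\]
By \eqref{eq:bal}, the second set in each call has size at most $3s$. Every
vertex and edge of $H[U]$ lies within $U\setminus R_x$ or within
$U\setminus L_x$. These two sets intersect in $S_x\cap U$, which is contained
in all three root bags. So the result is a tree decomposition.

Finally, the sets that play the role of $U\setminus Z$ in the two calls are
disjoint subsets of $U\setminus W$, and $|U\setminus W|<|U\setminus Z|$. By
induction, the recursion branches at most $|U\setminus Z|$ times. \qed
\end{proof}

The last step is the standard dynamic program that records connectivity and
degree parities, as in \cite{LMMU}. Since we need it for multigraphs, we prove
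it in the appendix.

\begin{lemma}\label{lem:dp}
Given a multigraph and a tree decomposition of width at most $w$, where
$w\ge2$, the existence of a \dgraph\ can be decided in time $w^{O(w)}$ times a
polynomial in the input size.
\end{lemma}

Putting these steps together gives the theorem of \cite{LMMU}, with $O(k)$ in
place of $O(k^2)$ in the exponent.

\begin{theorem}\label{thm:main}
\ehc\ can be decided in time $k^{O(k)}n^{O(1)}$ on $n$-vertex graphs supplied
with a clique-width expression with $k$ labels.
\end{theorem}

\begin{proof}
Since $G$ has an edge, $k\ge2$. Compute $H$. By Theorem~\ref{thm:hn} and
Lemma~\ref{lem:contract}, $G$ has an \ecycle\ exactly when $H$ has a \dgraph.
Lemmata~\ref{lem:guard} and~\ref{lem:decomp} give a tree decomposition of $H$
of width at most $12k$ in polynomial time. Apply Lemma~\ref{lem:dp}. \qed
\end{proof}

\section{Sim-width}\label{sec:sim}

The reduction rule never looks at the expression, which suggests that a weaker
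parameter should suffice. We confirm this here, with the help of some known
algorithms.

A graph $G$ has \emph{sim-width} at most $k$ \cite{KKST17} if there is a rooted
binary tree with leaf set $V(G)$ such that, for every node $x$, each induced
matching of $G$ made of edges leaving $V_x$ has at most $k$ edges. Sim-width is
at most clique-width, because in an expression the endpoints of such a matching
in $V_x$ must have different labels at $x$. It is also at most mim-width and
rank-width \cite{KKST17}. For comparison, \textsc{Hamiltonian Cycle} is NP-hard
already on graphs of constant mim-width \cite{BJ25}.

We quote three results.
\begin{enumerate}
\item[(a)] A set of non-loop edges is a union of two forests if and only if
every nonempty vertex set $X$ spans at most $2|X|-2$ of them \cite{NW64}. This
can be tested in polynomial time \cite{E65}.
\item[(b)] For a graph of treewidth $w$, a tree decomposition of width at most
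$5w+4$ can be computed in time $2^{O(w)}n^{O(1)}$ \cite{BDD16}.
\item[(c)] For a simple graph with a given tree decomposition of width $w$, the
existence of a \dgraph\ can be decided in time $2^{O(w)}n^{O(1)}$
(\cite{MPS19}; see also \cite[Appendix~A]{PRS19}).
\end{enumerate}
The idea is to contract until the multigraph is sparse. Then a large matching
contains a large induced matching, an argument familiar from the study of
mim-width \cite{V12}.

\begin{theorem}\label{thm:sim}
Given only the graph $G$, \ehc\ can be decided in time $2^{O(k)}n^{O(1)}$,
where $k$ is the sim-width of $G$. The same bound therefore holds when $k$ is
the clique-width, rank-width or mim-width.
\end{theorem}

\begin{proof}
Suppose that the non-loop edges of the current multigraph are not a union of
two forests. Delete edges greedily to find a minimal subset $C$ that is not
such a union, and let $X$ be its set of endpoints. By (a) and minimality,
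$|C|\ge 2|X|-1$. Removing one edge from $C$ leaves two forests on $X$ with at
least $2|X|-2$ edges in total. Both are spanning trees, so $X$ is doubly
spanned.

Starting from $G$, contract such sets, and also pairs of distinct vertices
joined by parallel edges, for as long as possible. This takes polynomial time
and preserves the answer by Lemma~\ref{lem:contract}. In the resulting
multigraph $H$, the non-loop edges form a simple graph that is a union of two
forests.

Consider a node $x$ of a tree witnessing sim-width $k\ge1$. Let $M$ be a
maximal set of edges leaving $V_x$ such that no cluster meets two of them. By
maximality, the set $S_x$ of clusters meeting $M$ guards $x$, and
$|S_x|\le 2|M|$. Say that two edges of $M$ \emph{conflict} if an edge of $G$
joins an endpoint of one to an endpoint of the other. Different conflicts come
from different non-loop edges of $H[S_x]$, so there are at most
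$2|S_x|\le4|M|$ conflicts. By Tur\'an's theorem, $M$ contains at least $|M|/9$
pairwise non-conflicting edges. They form an induced matching of $G$, so
$|S_x|\le 18k$. By Lemma~\ref{lem:decomp}, $H$ has treewidth at most $72k$.

Now replace the loops at each looped vertex by one pendant edge. The new graph
is simple and still has treewidth at most $72k$. The answer is unchanged.
Indeed, a solution containing a new leaf consists of that leaf alone and can be
replaced by its neighbor, while for all other solutions a pendant edge imposes
the same condition as a loop. Apply (b) and then (c). \qed
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:dp}}

\begin{proof}
For each vertex $r$ of the multigraph $H$ we test for a solution containing
$r$. Convert the decomposition into a nice one with empty leaf bags and root
bag $\{r\}$, in which every edge, including every loop, is introduced at
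exactly one node \cite[Section~7.3]{CFK15}. Let $X_t$ be the bag of a node $t$,
and let $H_t$ consist of the vertices and edges introduced at or below $t$.

A \emph{partial solution} at $t$ is a possibly empty subgraph $D$ of $H_t$ such
that $V(D)$ is a vertex cover of $H_t$, every component of $D$ meets $X_t$, and
every odd-degree vertex of $D$ lies in $X_t$. Its \emph{signature} is
$(Y,P,O)$, where $Y=V(D)\cap X_t$, $P$ is the partition of $Y$ given by the
components of $D$, and $O$ is the set of odd-degree vertices. The solutions
containing $r$ are exactly the partial solutions at the root with $Y=\{r\}$ and
$O=\emptyset$. We compute the signatures that occur, from the leaves upwards. A
leaf has only the empty signature.

\begin{itemize}
\item \emph{Introduce a vertex $v$.} Since $v$ is isolated in $H_t$, take each
signature of the child both unchanged and with $v$ added to $Y$ as a new class
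of $P$.

\item \emph{Introduce an edge $uv$.} Keep the signatures in which $Y$ contains
$u$ or $v$. If $u,v\in Y$ and $u\ne v$, also add the signature obtained by
merging their classes and replacing $O$ by $O\triangle\{u,v\}$. Nothing is
missed: as $u,v\in X_t$, deleting this edge from a partial solution gives a
partial solution at the child.

\item \emph{Forget a vertex $v$.} A partial solution at the child remains one
at $t$ exactly when $v\notin O$ and $\{v\}\notin P$. Keep these signatures and
erase $v$ from them.

\item \emph{Join.} The graphs of the two children have no common edge, and
their common vertices are exactly $X_t$. Hence the partial solutions at $t$ are
the unions of two partial solutions, one at each child, with the same set $Y$.
Combine $(Y,P_1,O_1)$ and $(Y,P_2,O_2)$ into $(Y,P,O_1\triangle O_2)$, where
$P$ is the finest common coarsening of $P_1$ and $P_2$.
\end{itemize}

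Each node has $w^{O(w)}$ possible signatures, and each step spends polynomial
time per signature or pair of signatures. This gives the stated bound. \qed
\end{proof}

\end{document}
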